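\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\cp}{\mathcal P}
\newcommand{\PP}{\mathbf P}
\newcommand{\tG}{\tilde G}
\newcommand{\La}{\Lambda}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\i{^{-1}}

\begin{document}

\title{Closures of fine Deligne--Lusztig varieties up to Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the closure relation for Lusztig's partition of a partial flag variety to a statement about direct images. The projection from any closed Deligne--Lusztig variety to any partial flag variety has fibers with no higher mod $p$ cohomology. Up to a nilpotent action of Frobenius, this computes the structure sheaf of the closure of every piece and of its normalization. The same holds for zip strata.
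\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a finite field of characteristic $p$. Lusztig \cite{L2} divided each partial flag variety $\cp_J$ into finitely many pieces $\cp_{J,w}$, now called fine Deligne--Lusztig varieties. For the full flag variety $\cb$, these are the varieties $\cb_v$ of \cite{DL}. He \cite[Theorem 3.1]{He} proved that the projection $f:\cb\to\cp_J$ maps $\overline{\cb_w}$ onto $\overline{\cp_{J,w}}$, and found the pieces in this image. Pink, Wedhorn and Ziegler \cite{PWZ} extended the closure relation to zip strata, and Koskivirta \cite{Ko} described the normalization of a closed stratum as a Stein factorization. The criteria for normality and Cohen--Macaulayness in \cite{KLR,KL} concern codimension one, special families of groups, or open sets over which a suitable projection is finite.

For Schubert varieties, the analogous equality of sets comes from an isomorphism $\co\cong Rf_*\co$. We show that this remains true for Deligne--Lusztig varieties up to a nilpotent action of Frobenius, with no condition on the group, the field, the parabolic or the Weyl group element. Our main result is Theorem \ref{main}. It says that Frobenius is nilpotent on $R^if_*\co_{\overline{\cb_v}}$ for all $v$ and all $i>0$. It also recovers the perfection of $\overline{\cp_{J,w}}$, and that of its normalization, as derived direct images from explicit unions of Deligne--Lusztig varieties. As an application, we compute the mod $p$ cohomology of $\overline{\cp_{J,w}}$. When $\cp_J$ is a point, the question is about the cohomology of $\overline{\cb_v}$ itself, which was studied for $GL_n$ by Wang \cite{Wa}.

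The proof cuts each fiber of $f$ by Schubert cells. Every part is then a unipotent covering of an intersection of a Schubert cell with a translated Schubert variety. For Deligne--Lusztig varieties themselves, such a use of the Lang map goes back to Lusztig \cite{L1} and Dudas \cite{Du}. In section 5 we show that ``nilpotent'' cannot be replaced by ``zero'', and we state a question that we have not been able to settle.

\section{Notation and combinatorics}

\subsection{}\label{setup}
Let $\kk$ be an algebraic closure of $\mathbf F_q$, of characteristic $p$. Let $G$ be a connected reductive group over $\kk$, with the Frobenius map $F$ of an $\mathbf F_q$-structure. Fix an $F$-stable maximal torus $T$ and a Borel subgroup $B=TU$. Let $\Phi\supset\Phi^+\supset I$ be the roots, the positive roots and the simple roots. Let $W$ be the Weyl group, with length $\ell$ and Bruhat order $\le$, and let $\dot w\in N(T)$ be a representative of $w\in W$. Choose parametrizations $x_\a$ of the root subgroups $U_\a$. There is an automorphism $\d$ of $\Phi$ such that $F(x_\a(a))=x_{\d\a}(c_\a a^q)$ with $c_\a\in\kk^\times$. It induces an automorphism $\d$ of $W$.

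For $K\subset I$, we use the standard notation $P_K$, $L_K$, $\Phi_K$, $W_K$. We write $w_K$ for the longest element of $W_K$, and ${}^KW$ for the set of minimal representatives of $W_K\backslash W$.

We fix $J\subset I$ such that $\d(J)\subset I$. In sections 1--3 we do not assume that $F(B)=B$; this allows us to treat zip strata at the same time. For $w\in{}^JW$, we have $w\i\Phi_J^+\subset\Phi^+$, and $\ell(xw)=\ell(x)+\ell(w)$ for all $x\in W_J$.

\subsection{}
Let $*$ be the Demazure product on $W$. It is the associative product such that $y*s=\max(y,ys)$ for every simple reflection $s$. We have $(y*z)\i=z\i*y\i$.

\begin{lem}\label{fix}
For any $v\in W$, there exist $x\in W_J$ and $w\in{}^JW$ with $v*\d(x)=xw$.
\end{lem}

\begin{proof}
Write $y\preceq y'$ if $\ell(y')=\ell(y)+\ell(y\i y')$. Then $y\preceq y*z$ for all $y,z$. Let $y_J\in W_J$ be defined by $y\in y_J\cdot{}^JW$. It is the largest element of $W_J$ that is $\preceq y$. Set $\phi(x)=(v*\d(x))_J$ for $x\in W_J$.

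If $x\preceq x'$, then $v*\d(x')=v*\d(x)*\d(x\i x')$, so $\phi(x)\preceq\phi(x')$. Hence the sequence $1,\phi(1),\phi^2(1),\dots$ is increasing. It ends at a fixed point $x$ of $\phi$.
\end{proof}

We will see in Corollary \ref{pi} that $w$ depends only on $v$.

\subsection{}\label{Jn}
Let $w\in{}^JW$. Define
$$J_0=J,\qquad J_{n+1}=\{\a\in J_n;\ w\i\a\in\Phi_{\d(J_n)}\}.$$
This is B\'edard's sequence, see \cite[1.2]{He}. Let $K=K(w)$ be its stable value. Then $w\i\Phi_K^+\subset\Phi^+_{\d(K)}$, and the two sets have the same cardinality. Thus $w\i K=\d(K)$.

\begin{lem}\label{height}
There is a linear form $h$ on the root lattice, with positive integer values on $I$, such that $h(w\i\a)\ge h(\d\a)$ for all $\a\in\Phi_J^+$.
\end{lem}

\begin{proof}
Choose $N$ with $J_N=K$. For $\b\in I$, set
$$h(\b)=1+\#\{n;\ 0\le n\le N,\ \b\notin\d(J_n)\}.$$
It suffices to check the inequality for $\a\in J$. If $\a\in K$, both sides are $1$. If $\a\in J_n-J_{n+1}$, then the positive root $w\i\a$ involves a simple root $\b\notin\d(J_n)$. So $h(w\i\a)\ge h(\b)>h(\d\a)$.
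\end{proof}

\section{Schubert cells and the Lang map}

\subsection{}\label{coh}
Set $\La=\mathbf Z/p$. Unless a coherent sheaf is indicated, cohomology means \'etale cohomology with coefficients in $\La$. For a locally closed subvariety $Z$, we write $\La_Z$ for the constant sheaf extended by zero. Besides proper base change, we use the following consequences of the Artin--Schreier sequence (see \cite[Expos\'e X]{SGA}).

(a) $H^*(\PP^1)=\La$ and $H_c^*(\mathbf A^n)=0$ for $n>0$. In particular, a flag variety has the cohomology of a point.

(b) $H^i_c(X)=0$ for $i>\dim X$.

A \emph{Frobenius module} on a variety $X$ is a coherent sheaf $\cm$ with a $p$-linear endomorphism $\varphi$. It is \emph{nilpotent} if some power of $\varphi$ is zero. Let $\epsilon(\cm)$ be the kernel of $\varphi-1$ on the \'etale site. We need the following result, see \cite[Chapter 10]{BP} or \cite[Theorem 10.2.7 and 10.5]{BL}.

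(c) The functor $\epsilon$ is exact, and $\epsilon(\cm)=0$ if and only if $\cm$ is nilpotent. If $g:X'\to X$ is proper, then $\epsilon(R^ig_*\co_{X'})=R^ig_*\La$ for all $i$.

We say that $\cm\to Rg_*\co_{X'}$ is a \emph{nil-isomorphism} if the kernel and cokernel of $\cm\to g_*\co_{X'}$ are nilpotent, as are all $R^ig_*\co_{X'}$ with $i>0$. This means that the map becomes an isomorphism in the direct limit over Frobenius, that is, on perfections.

\subsection{}
For $v\in W$, set $C_v=BvB/B$, and let $X_v$ be its closure in $G/B$. The next lemma is a computation of convolutions with coefficients in $\La$; compare \cite{Ca}.

\begin{lem}\label{conv}
Let $a,b,v\in W$, and let $g\in G$ with $gB\in C_a$.

(1) $H^i_c(C_b\cap gX_v)=0$ for $i>0$.

(2) $H^i_c(C_b\cap gC_v)\ne0$ if and only if $b*v\i=a$ and $i=\ell(b)+\ell(v)-\ell(a)$.
\end{lem}

\begin{proof}
Let $Z\subset G/B$ be locally closed and $B$-stable. Let $p_1,p_2$ be the two projections of $\{(gB,g'B);\ g'B\in gZ\}$, and set $T_Z=Rp_{1!}p_2^*$. The stalk of $T_Z\cf$ at $gB$ is $R\Gamma_c(gZ,\cf)$. So we have to compute $T_{X_v}\La_{C_b}$ and $T_{C_v}\La_{C_b}$.

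Let $s$ be a simple reflection with $sv>v$. Since $BsB\times^BC_v\cong C_{sv}$, we have $T_{C_{sv}}=T_{C_s}T_{C_v}$. The proper map $\overline{BsB}\times^BX_v\to X_{sv}$ is surjective. Each fiber is the intersection of a translate of the line $X_s$ with a translate of $X_{v\i}$, so it is a point or the whole line. By \ref{coh}(a), we also have $T_{X_{sv}}=T_{X_s}T_{X_v}$.

Let $p_s:G/B\to G/\overline{BsB}$ be the projection, so that $T_{X_s}=p_s^*Rp_{s*}$. The map $C_b\to p_s(C_b)$ is an isomorphism if $bs>b$, and an $\mathbf A^1$-bundle if $bs<b$. Hence
$$T_{X_s}\La_{C_b}=\begin{cases}\La_{C_b\cup C_{bs}}&\text{if }bs>b,\\0&\text{if }bs<b.\end{cases}$$
Therefore $T_{X_s}$ preserves the class of sheaves, placed in degree $0$, that are iterated extensions of sheaves $\La_{C_y}$ with $y\in W$. This proves (1).

By the triangle $T_{C_s}\to T_{X_s}\to\mathrm{id}$, the complex $T_{C_s}\La_{C_b}$ is $\La_{C_{bs}}$ if $bs>b$, and $\La_{C_b}[-1]$ if $bs<b$. By induction on $\ell(v)$,
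$$T_{C_v}\La_{C_b}=\La_{C_{b*v\i}}[\ell(b*v\i)-\ell(b)-\ell(v)].$$
This proves (2).
\end{proof}

\subsection{}\label{lambda}
Let $w\in{}^JW$ and $x\in W_J$. Set $\Psi=\Phi^+\cap x\Phi^-\subset\Phi_J^+$, and let $N_x$ be the subgroup $\prod_{\a\in\Psi}U_\a$. For $u\in N_x$, both $\theta(u)=\dot w\i u\dot w$ and $F(u)$ lie in $U$. We may therefore define
$$\lambda:N_x\to C_{\d(x)},\qquad\lambda(u)=\theta(u)\i F(u)F(\dot x)B.$$
The groups $\theta(N_x)$ and $F(N_x)$ are different in general. Nevertheless, $\lambda$ behaves like the Lang map of a unipotent group.

\begin{lem}\label{lang}
The morphism $\lambda$ is finite and surjective, and $\lambda_*\La$ is an iterated extension of copies of the constant sheaf $\La$.
\end{lem}

\begin{proof}
Let $h$ be as in Lemma \ref{height}. For $m\ge1$, set
$$U^m=\prod_{\b\in\Phi^+,\ h(\b)\ge m}U_\b,\qquad N^m=\prod_{\a\in\Psi,\ h(\d\a)\ge m}U_\a.$$
These are central series of $U$ and of $N_x$. We have $F(N^m)\subset U^m$, and $\theta(N^m)\subset U^m$ by the choice of $h$.

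Let $U'$ be the stabilizer of $F(\dot x)B$ in $U$, and set $C^m=U/U^mU'$. Then $C^1$ is a point, and $C^m=C_{\d(x)}$ for large $m$. The maps $N_x/N^{m+1}\to N_x/N^m$ and $C^{m+1}\to C^m$ are torsors under the vector groups
$$V_m=\prod_{\a\in\Psi,\ h(\d\a)=m}U_\a,\qquad V'_m=\prod_{\a\in\Psi,\ h(\d\a)=m}U_{\d\a},$$
respectively. For $u\in N_x$ and $z\in N^m$, we have
$$\theta(uz)\i F(uz)\equiv\theta(z)\i F(z)\cdot\theta(u)\i F(u)\pmod{U^{m+1}}.$$
So $\lambda$ induces maps $\lambda_m:N_x/N^m\to C^m$. Moreover, $\lambda_{m+1}$ is equivariant with respect to the homomorphism $\phi_m:V_m\to V'_m$ induced by $z\mapsto\theta(z)\i F(z)$.

In coordinates, $\phi_m$ is the sum of the map $(a_\a)\mapsto(c_\a a_\a^q)$ and a linear map. Hence it is finite: the monomials of degree less than $q$ in each variable generate $\kk[V_m]$ over $\kk[V'_m]$. As the dimensions agree, $\phi_m$ is an isogeny. Thus
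$$N_x/N^{m+1}\to(N_x/N^m)\times_{C^m}C^{m+1}$$
is a torsor under $\ker\phi_m$. The map $\lambda_{m+1}$ is this torsor followed by a base change of $\lambda_m$. By induction, $\lambda$ is a composition of torsors under finite subgroup schemes of vector groups.

Such a torsor is a universal homeomorphism followed by a Galois \'etale covering whose group is a $p$-group. The regular representation of a $p$-group over $\La$ is an iterated extension of trivial representations. Since direct image under a finite morphism is exact, the lemma follows.
\end{proof}

\section{The fibers over the orbits}

\subsection{}\label{orbits}
Set $P=P_J$, $L=L_J$, $Q=P_{\d(J)}$ and $B_L=B\cap L$. Let $U_P$ and $U_Q$ be the unipotent radicals of $P$ and $Q$. The group
$$R=\{(lu,F(l)u');\ l\in L,\ u\in U_P,\ u'\in U_Q\}$$
acts on $G$ by $(r,r')\cdot g=rg(r')\i$. For $w\in{}^JW$, set $G_w=R\cdot\dot w$. For $w,w'\in{}^JW$, write $w'\le_Jw$ if $xw'\d(x)\i\le w$ for some $x\in W_J$. The following facts are proved in \cite[3.1]{He} when $F(B)=B$, and in \cite[1.2]{PWZ} in general, together with the dimension formula.

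(a) $G=\sqcup_{w\in{}^JW}G_w$, and $G_w=R\cdot(BwB)$ has dimension $\dim P+\ell(w)$.

(b) $\overline{G_w}=\sqcup_{w'\le_Jw}G_{w'}$.

Set $\tG=L/B_L\times G$, and let $f:\tG\to G$ be the projection. It is $R$-equivariant, where $R$ acts on $L/B_L$ through $L$. As $F(B_L)\subset B$, we may define, for $v\in W$,
$$\tG_v=\{(lB_L,g);\ l\i gF(l)\in BvB\}\cong L\times^{B_L}BvB.$$
This is an irreducible $R$-stable subvariety of dimension $\dim P+\ell(v)$. Its closure is $\sqcup_{v'\le v}\tG_{v'}\cong L\times^{B_L}\overline{BvB}$. The closure is normal, since Schubert varieties are normal \cite[Chapter 3]{BK}.

\begin{prop}\label{fiber}
Let $v\in W$, $w\in{}^JW$ and $g\in G_w$.

(1) $H^i(f\i(g)\cap\overline{\tG_v})=0$ for $i>0$.

(2) $H^i_c(f\i(g)\cap\tG_v)\ne0$ if and only if $i=\ell(v)-\ell(w)$ and $v*\d(x)=xw$ for some $x\in W_J$.
\end{prop}

\begin{proof}
By equivariance, we may take $g=\dot w$. The fiber $L/B_L$ is the disjoint union of the cells $N_x\dot xB_L/B_L\cong N_x$, for $x\in W_J$. For $l=u\dot x$ with $u\in N_x$, we have
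$$l\i\dot wF(l)B=\dot x\i\dot w\,\lambda(u),$$
with $\lambda$ as in \ref{lambda}. So the parts of $\overline{\tG_v}$ and of $\tG_v$ in this cell are $\lambda\i(Z)$, where
$$Z=C_{\d(x)}\cap\dot w\i\dot xX_v\qquad\text{and}\qquad Z=C_{\d(x)}\cap\dot w\i\dot xC_v,$$
respectively. By Lemma \ref{lang}, $R\Gamma_c(\lambda\i(Z))$ is an iterated extension of a positive number of copies of $R\Gamma_c(Z)$.

Apply Lemma \ref{conv} with $a=w\i x$ and $b=\d(x)$. In the first case, $R\Gamma_c(Z)$ is concentrated in degree $0$. In the second case, it is concentrated in degree
$$\ell(x)+\ell(v)-\ell(w\i x)=\ell(v)-\ell(w),$$
and it is nonzero exactly when $v*\d(x\i)=x\i w$. In both cases the degree does not depend on $x$. Hence there is no cancellation in the long exact sequences attached to the cell decomposition.
\end{proof}

\begin{cor}\label{pi}
The element $w$ in Lemma \ref{fix} is unique. Denote it by $\pi(v)$. Then $f(\overline{\tG_v})=\overline{G_{\pi(v)}}$. In particular, $v\le v'$ implies $\pi(v)\le_J\pi(v')$.
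\end{cor}

\begin{proof}
Suppose that $v*\d(x)=xw$. By Proposition \ref{fiber}(2) and \ref{coh}(b), the fibers of $\tG_v$ over $G_w$ have dimension at least $\ell(v)-\ell(w)$. So $\tG_v\cap f\i(G_w)$ has dimension at least $\dim P+\ell(v)$, and it is dense in $\tG_v$. As $f$ is proper, $f(\overline{\tG_v})=\overline{G_w}$. This determines $w$.
\end{proof}

\begin{rmk}
We have $\pi(w)=w$ for $w\in{}^JW$. The map $\pi$ is the one considered in \cite{KL}, and the proof of Lemma \ref{fix} computes it. For a related reduction in $0$-Hecke algebras, see \cite{HN}.
\end{rmk}

The next lemma is a form of a known result, see \cite[section 4]{L2} and \cite[Theorem 1]{Ko}. We include the short proof.

\begin{lem}\label{generic}
Let $w\in{}^JW$, $K=K(w)$ and $v=w_Kw$. Then $\pi(v)=w$, and the fiber of $\overline{\tG_v}$ over $\dot w$ is the connected variety $L_KB_L/B_L$.
\end{lem}

\begin{proof}
Since $w\i K=\d(K)$, we have $v=w\d(w_K)$ and $v*\d(w_K)=v=w_Kw$. So $\pi(v)=w$. For $l\in L_K$, we have $l\i\dot wF(l)\in L_K\dot w\subset\overline{BvB}$.

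Conversely, let $l\in L$ with $l\i\dot wF(l)\in\overline{BvB}$. We show by induction on $n$ that $l\in P_{J_n}$, with $J_n$ as in \ref{Jn}. Suppose that this holds for $n$, and set $Q_n=P_{\d(J_n)}$. Then $F(l)\in Q_n$ and $v\in wW_{\d(J_n)}$. So the point $l\i\dot wQ_n$ of $G/Q_n$ lies in the closure of the $B$-orbit of $\dot wQ_n$.

The group $L_{J_n}\cap\dot wQ_n\dot w\i$ contains $B\cap L_{J_n}$. For $\a\in J_n$, it contains $U_{-\a}$ if and only if $\a\in J_{n+1}$. Hence the stabilizer of $\dot wQ_n$ in $P_{J_n}$ is contained in $P_{J_{n+1}}$. We obtain a continuous equivariant map from the $P_{J_n}$-orbit of $\dot wQ_n$ to $P_{J_n}/P_{J_{n+1}}$. Its fiber over the base point is closed and contains the $B$-orbit of $\dot wQ_n$. Therefore this fiber contains $l\i\dot wQ_n$, and $l\in P_{J_{n+1}}$.
\end{proof}

\section{Direct images on partial flag varieties}

\subsection{}\label{flag}
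Now assume that $F(B)=B$, so that $J$ can be any subset of $I$. Set $\cb=G/B$ and $\cp_J=G/P$, and write $f:\cb\to\cp_J$ for the projection. For $v\in W$ and $w\in{}^JW$, set
$$\cb_v=\{gB;\ g\i F(g)\in BvB\},\qquad\cp_{J,w}=\{gP;\ g\i F(g)\in G_w\}.$$
By \ref{orbits}(a), $\cp_{J,w}=f(\cb_w)$. So these are Lusztig's pieces, by \cite[Theorem 3.1(1)]{He}. All unions of pieces are given the reduced structure.

Consider the smooth surjective maps $G\to\cp_J$, $g\mapsto gP$, and $G\to G$, $g\mapsto g\i F(g)$. The map $(lB_L,g)\mapsto(g,glB)$ identifies $L/B_L\times G$ with $G\times_{\cp_J}\cb$. Thus:

(a) the base change of $\cb\to\cp_J$ by the first map is the base change of $\tG\to G$ by the second. Under this identification, $\cb_v$ corresponds to $\tG_v$, and $\cp_{J,w}$ corresponds to $G_w$.

We come to the main result.

\begin{thm}\label{main}
(1) For $v\in W$, we have $f(\overline{\cb_v})=\overline{\cp_{J,\pi(v)}}$. For $y\in\cp_J$, the group $H^i_c(f\i(y)\cap\cb_v)$ is nonzero if and only if $y\in\cp_{J,\pi(v)}$ and $i=\ell(v)-\ell(\pi(v))$.

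(2) For $v\in W$, $y\in\cp_J$ and $i>0$, we have $H^i(f\i(y)\cap\overline{\cb_v})=0$. The Frobenius module $R^if_*\co_{\overline{\cb_v}}$ is nilpotent.

(3) Let $w\in{}^JW$, $K=K(w)$, and let $\nu:Y^\nu\to\overline{\cp_{J,w}}$ be the normalization. Then
$$\nu_*\co_{Y^\nu}\to Rf_*\co_{\overline{\cb_{w_Kw}}}$$
is a nil-isomorphism.

(4) Let $Y\subset\cp_J$ be a closed union of pieces, for example $Y=\overline{\cp_{J,w}}$. Let $\tilde Y$ be the union of the $\cb_v$ such that $\cp_{J,\pi(v)}\subset Y$. Then $\tilde Y$ is closed, $Rf_*\La_{\tilde Y}=\La_Y$, and
$$\co_Y\to Rf_*\co_{\tilde Y}$$
is a nil-isomorphism.
\end{thm}

\begin{rmk}
The closure relation of \cite{He} tells which of the fibers in (2) are nonempty. In (3), the variety $\overline{\cb_{w_Kw}}$ is a flag bundle over $\overline{\cp_{K,w}}$, which has Schubert singularities and is birational to $Y^\nu$ \cite{L2,Ko}. In this sense, $Y^\nu$ has rational singularities up to Frobenius.
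\end{rmk}

\begin{proof}
Closures, normalizations, reduced structures and the direct images above commute with smooth base change. Nilpotence can be checked after a faithfully flat base change. By \ref{flag}(a), it therefore suffices to prove the same statements for $f:\tG\to G$, with $\tG_v$ and $G_w$ in place of $\cb_v$ and $\cp_{J,w}$. We do this without assuming that $F(B)=B$.

(1) This follows from Proposition \ref{fiber}(2) and Corollary \ref{pi}.

(2) The first assertion is Proposition \ref{fiber}(1). By proper base change, the constructible sheaf $R^if_*\La_{\overline{\tG_v}}$ is zero for $i>0$. Now apply \ref{coh}(c).

(3) Let $\overline{\tG_{w_Kw}}\to Y'\to\overline{G_w}$ be the Stein factorization. The variety $Y'$ is normal and irreducible, so $\nu_*\co_{Y^\nu}\subset\co_{Y'}$. By Lemma \ref{generic}, $Y'\to\overline{G_w}$ is bijective over $G_w$. Hence the extension of function fields is purely inseparable. For $n$ large, the $p^n$-th power of a section of $\co_{Y'}$ is then a rational function on $\overline{G_w}$ which is integral over $\co_{\overline{G_w}}$. So $\co_{Y'}/\nu_*\co_{Y^\nu}$ is nilpotent. The higher direct images are nilpotent by (2).

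(4) By Corollary \ref{pi}, $\tilde Y$ is closed and $f(\tilde Y)\subset Y$. Let $y\in Y$. The complement of $\tilde Y$ in $f\i(y)$ is a union of varieties $f\i(y)\cap\tG_v$ with $y\notin G_{\pi(v)}$. By (1), it has no cohomology with compact support. Thus
$$R\Gamma(f\i(y)\cap\tilde Y)=R\Gamma(L/B_L)=\La.$$
So $\La_Y\to Rf_*\La_{\tilde Y}$ is an isomorphism, and we conclude by \ref{coh}(c).
\end{proof}

\subsection{}
The proof also covers zip strata. Consider the zip datum attached to a cocharacter, with Frobenius isogeny $\varphi$. As in \cite[2.1]{KL}, choose $z\in W$ such that the second parabolic subgroup contains $\dot zB\dot z\i$. After translation by $\dot z$, we are in the situation of \ref{setup} and \ref{orbits}, with $F(g)=\dot z\i\varphi(g)\dot z$. By Lang's theorem, this $F$ is again a Frobenius map. The special fiber of a Shimura variety of Hodge type with hyperspecial level maps smoothly to the stack $[R\backslash G]$ \cite{Zh}. So Theorem \ref{main} holds for its Ekedahl--Oort strata and the strata of its flag space.

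We return to flag varieties and give some global consequences. The first one is a version of Demazure's vanishing theorem.

\begin{cor}\label{global}
(1) Let $\cl$ be a globally generated line bundle on $\cb$, and let $v\in W$. For $i>0$ and $n$ large, the Frobenius map $H^i(\overline{\cb_v},\cl)\to H^i(\overline{\cb_v},\cl^{p^n})$ is zero.

(2) Let $w\in{}^JW$, and let $Y^\nu$ be the normalization of $\overline{\cp_{J,w}}$. Then $H^i(Y^\nu)=0$ for $i>0$, and $H^i_c(\cp_{J,w})=0$ for $i\ne\ell(w)$.
\end{cor}

\begin{proof}
(1) For a suitable $J$, we have $\cl=f^*\mathcal A$ with $\mathcal A$ ample on $\cp_J$. For $m$ large, Serre's vanishing theorem gives
$$H^i(\overline{\cb_v},\cl^{p^m})=H^0(\cp_J,R^if_*\co_{\overline{\cb_v}}\otimes\mathcal A^{p^m}).$$
By Theorem \ref{main}(2), this group is killed by a power of Frobenius.

(2) Theorem \ref{main} for $J=I$ shows that $R\Gamma(\overline{\cb_v})$ is concentrated in degree $0$, and $R\Gamma_c(\cb_v)$ in degree $\ell(v)$. By Theorem \ref{main}(3) and \ref{coh}(c), $H^i(Y^\nu)=H^i(\overline{\cb_{w_Kw}})$, which gives the first assertion.

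Apply Theorem \ref{main}(4) to the closure of $\cp_{J,w}$ and to its boundary. We get $H^i_c(\cp_{J,w})=H^i_c(\sqcup_{\pi(v)=w}\cb_v)$. If $\pi(v)=w$, then $\ell(v)\ge\ell(w)$ by Theorem \ref{main}(1). So this group vanishes for $i<\ell(w)$. It vanishes for $i>\ell(w)$ by \ref{coh}(b).
\end{proof}

\subsection{}
The closure itself may have higher cohomology. For a $\d$-stable subset $S\subset I$, set $d_S=\sum q^{\ell(x)}$, where $x$ runs over the $\d$-fixed elements of $W$ with $\{\a\in I;\ x\a>0\}=S$. We regard a subset of $W$ as a simplicial complex whose simplices are the chains for the Bruhat order. As usual, $\tilde H^{-1}(\emptyset)=\La$.

\begin{prop}
Let $w\in{}^JW$ and $\ci=\{v\in W;\ \pi(v)\le_Jw\}$. Then for all $i\ge0$,
$$\dim H^i(\overline{\cp_{J,w}})=\sum_{S=\d(S)}d_S\,\dim\tilde H^{i-1}(\ci-W_S;\La).$$
\end{prop}

\begin{proof}
By Theorem \ref{main}(4), we may replace $\overline{\cp_{J,w}}$ by $\tilde Y=\sqcup_{v\in\ci}\cb_v$. Consider the complex of sheaves with the simplicial differential and with $n$-th term $\oplus\La_{\overline{\cb_{v_0}}}$, where the sum is over the chains $v_0<\dots<v_n$ in $\ci$. Its stalk at a point of $\cb_z$, for $z\in\ci$, is the cochain complex of the cone $\{v\in\ci;\ v\ge z\}$. So it is a resolution of $\La_{\tilde Y}$. Its terms have no higher cohomology, by Theorem \ref{main}(2) for $J=I$.

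Let $A_S$ be the space of $\La$-valued functions on $G^F/P_S^F$, viewed as functions on $G^F/B^F=\cb_1$. Let $S(v)$ be the smallest $\d$-stable subset of $I$ with $v\in W_{S(v)}$. By \cite[Theorem 2]{BR}, the connected components of $\overline{\cb_v}$ are the fibers of its projection to $G^F/P_{S(v)}^F$. So restriction to $\cb_1$ identifies $H^0(\overline{\cb_v})$ with $A_{S(v)}$.

We choose a basis adapted to all the $A_S$, as in \cite{DJ}. For $c=gB^F\in G^F/B^F$ lying in $C_x$, set $S_c=\{\a\in I;\ x\a>0\}$. Let $e_c$ be the characteristic function of $gP^F_{S_c}/B^F$. All the other points of this set lie in cells of larger dimension. Hence the $e_c$ form a basis of $A_\emptyset$. Every point of $G^F/P_S^F$ is the image of exactly one $c$ with $S_c\supset S$. So the corresponding $e_c$ form a basis of $A_S$.

It follows that the complex of global sections is a direct sum over $c$. The summand for $c$ is spanned by the chains with $v_0\in W_{S_c}$. It is the relative cochain complex of the pair $(\ci,\ci-W_{S_c})$. Finally, $\ci$ is a cone with vertex $1$, and there are $d_S$ elements $c$ with $S_c=S$.
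\end{proof}

For example, let $G=GL_3$ be split, $J=\{\a_2\}$ and $w=s_1$. Then $\overline{\cp_{J,w}}$ is the union of the rational lines in $\PP^2$, and $\ci=\{1,s_1,s_2\}$. The formula gives $\dim H^1=d_\emptyset=q^3$.

\section{Some examples}

\subsection{}\label{cone}
Let $G=GL_n$, with the unitary Frobenius map that preserves the upper triangular Borel subgroup. Then $\d(\a_i)=\a_{n-i}$. Let $J$ be $\d$-stable, let $\a_i\notin J$, and let $w=s_ia\in{}^JW$ with $a\in W_J$. Let $V$ be the unipotent radical of the parabolic subgroup opposite to $P$.

Since $dF=0$, the action map $R\times V\to G$ is smooth. Its image is open, is $R$-stable and meets $G_1$, so it is surjective by \ref{orbits}(b). Hence $\overline{\cp_{J,w}}$, $\overline{G_w}$ and $\overline{G_w}\cap V$ have the same singularities up to smooth morphisms.

We have $\overline{BwB}\cap VP=U_{-\a_i}\overline{BaB}$. For $g\in V$ and $l\in L$, write $l\i gF(l)=(l\i gl)(l\i F(l))$. This element lies in $\overline{BwB}$ if and only if
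$$g\in lU_{-\a_i}l\i\qquad\text{and}\qquad l\i F(l)\in\overline{BaB}.$$
The second condition defines a closed Deligne--Lusztig variety $Z\subset L/B_L$. Thus $\overline{\tG_w}\cap f\i(V)$ is the total space of a line bundle on $Z$. Its image $\overline{G_w}\cap V$ is the affine cone formed by the lines $\kk\cdot lE_{i+1,i}l\i$, for $lB_L\in Z$. Here $E_{i+1,i}$ is the elementary matrix.

\subsection{}
Take $n=7$, $J=\{\a_1,\a_3,\a_4,\a_6\}$ and $w=s_2s_1s_3$. One checks that $K(w)=\emptyset$. Here $Z\cong\PP^1\times C$, where $C\subset\PP^2$ is the Fermat curve of degree $q+1$. Since $H^1(Z,\co)\ne0$, we have $R^1f_*\co_{\overline{\cb_w}}\ne0$. So nilpotence cannot be replaced by vanishing in Theorem \ref{main}(2) and (3), for any $q$.

The variety $\overline{G_w}\cap V$ is the cone over the Segre embedding of $\PP^1\times C$. Its coordinate ring is a Segre product of two normal graded domains, so it is normal. It has dimension $3$, and its second local cohomology at the vertex contains $H^1(Z,\co)$. Thus $\overline{\cp_{J,w}}$ is normal but not Cohen--Macaulay.

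Next take $n=4$, $J=\{\a_1,\a_3\}$ and $w=s_2s_1$. Then $Z\subset\PP^1\times\PP^1$ is the graph of Frobenius, and the cone has coordinate ring $\kk[x^{q+1},x^qy,xy^q,y^{q+1}]$. It is normal if and only if $q=2$. So the normality of $\overline{\cp_{J,w}}$ is not determined by $(W,\d,J,w)$.

\subsection{}
In view of these examples, the strongest statement one could still hope for is that $Y^\nu$ is always $F$-nilpotent in the sense of \cite{ST}. This would imply that its perfection is Cohen--Macaulay. We have neither proved nor disproved it. It does not follow formally from Theorem \ref{main}: one also needs a Grauert--Riemenschneider vanishing theorem up to Frobenius, and such a theorem is false for general birational morphisms \cite{BBK}.

\end{document}
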